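\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.}\ }{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{A Short Proof of Recoverable Value 3 for Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Feige and Reichman [ICALP 2011] studied the {\em recoverable value} of algorithms for the maximum independent set problem. Their main theorem gives a randomized polynomial time algorithm whose output has expected size at least $\sum_{v\in I}\min[1,\rho/(d(v)+1)]$ for every independent set $I$, where $d(v)$ is the degree of $v$ and $\rho=7/3$. We give a short and self-contained proof of this theorem. It yields $\rho=3$, and it allows vertex weights. The algorithm samples a series-parallel induced subgraph that contains each vertex $v$ with probability at least $\min[1,3/(d(v)+1)]$, and solves the problem exactly on this subgraph.
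\end{abstract}

\section{Introduction}

The framework of {\em recoverable values}, due to Feige, Immorlica, Mirrokni and Nazerzadeh~\cite{PASS}, asks an approximation algorithm to collect a prescribed share of each element of an unknown solution. Feige and Reichman~\cite{FR} applied it to independent sets, letting the share of a vertex depend on its degree. The purpose of this paper is to give a simpler proof of their main theorem.

Graphs are finite, simple and undirected. For a graph $G=(V,E)$ we write $d(v)$ for the degree of $v$ in $G$, and $G[U]$ for the subgraph induced on $U\subseteq V$. MIS is the problem of finding a largest independent set. In MWIS the vertices carry nonnegative rational weights $w_v$, and one seeks an independent set $S$ maximizing $w(S)=\sum_{v\in S}w_v$.

Following~\cite{FR}, a randomized algorithm for MWIS has (canonical) {\em recoverable value} $\rho$ if on every input it returns an independent set $S$ such that
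\[
\mathbb{E}[w(S)]\;\ge\;\sum_{v\in I}w_v\min\Bigl[1,\frac{\rho}{d(v)+1}\Bigr]
\qquad\mbox{for every independent set $I$ of $G$.}
\]
The definition for MIS is the case of unit weights.

\subsection{Our results}

The main theorem of~\cite{FR} (Theorem~11 in the arXiv version) states that recoverable value $\rho=7/3$ can be achieved for MIS in randomized polynomial time. For MWIS that paper obtains $\rho=2$.

We prove that $\rho=3$ can be achieved for MWIS, and hence for MIS, with no assumption on the degrees (Theorem~\ref{thm:main}). The whole proof is in Section~\ref{sec:MWIS}, and it relies on no outside result. The appendix shows that the constant~3 is exact for our algorithm. The separate results of~\cite{FR} on $k$-colored graphs and on graphs of large minimum degree are not treated here.

\subsection{Related work}
\label{sec:related}

We recall the earlier proof, and the sources of the ideas that we use.

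{\bf Random permutation.} Order the vertices at random, and let $G_k$ be induced on those with fewer than $k$ earlier neighbors. A vertex $v$ lies in $G_k$ with probability $\min[1,k/(d(v)+1)]$. The case $k=1$ is the standard proof of the Caro--Wei bound (see~\cite{AS}). Feige and Reichman obtain $\rho=2$ by solving MWIS exactly on $G_2$, which is a forest. Our plan of sampling an easy induced subgraph and solving it exactly is taken from that argument.

{\bf The earlier proof for $7/3$.} To go beyond~2, Feige and Reichman use $G_3$. This graph is 2-degenerate, but MIS is hard on such graphs, so they approximate. After a preprocessing step for vertices of low degree, they apply to $G_3$ a $7/9$-approximation algorithm for graphs of average degree at most~2. Its analysis combines reduction rules, the Nemhauser--Trotter theorem~\cite{NT}, the bound of Halld\'orsson and Radhakrishnan for the greedy algorithm~\cite{HR}, and an inequality in two variables. As the average degree of $G_3$ is itself random, a limiting argument over many disjoint copies of $G$ completes the proof. We know of no simpler proof in the literature.

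{\bf Series-parallel subgraphs.} Edwards and Farr~\cite{EF} showed that an $n$-vertex graph of average degree $\bar d\ge4$ has an induced series-parallel subgraph (a subgraph of treewidth at most~2) with at least $3n/(\bar d+1)$ vertices. They reduce vertices of degree at most~2, and delete a vertex of maximum degree when no reduction applies. Borradaile, Eppstein and Zhu~\cite{BEZ} analyze a similar procedure. Our sampling procedure is that of Edwards and Farr with a different deletion rule, and the function $3/(d+1)$ already governs their analysis. Alternating low degree reductions with deletions is also a known heuristic for MIS~\cite{CLZ}.

{\bf Dynamic programming.} MWIS is solvable in polynomial time on graphs of bounded treewidth~\cite{AP}. Lemma~\ref{lem:solve} is a special case of this fact. For completeness we prove it, by the classical method of eliminating variables~\cite{BB}.

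\subsection{Our techniques}

We replace $G_3$ by a random induced subgraph that contains each vertex with at least the same probability, but on which MWIS is easy. The factor $7/9$ then disappears, together with all the work needed to establish it.

The bound of~\cite{EF} does not suffice for this purpose. It tells us how many vertices survive, whereas we need the survivors to include a fair share of an unknown set $I$. Our one new step is to delete a {\em uniformly random} vertex. When all degrees are at least~3, the risk that $v$ is deleted is exactly offset by the chance that one of its neighbors is deleted, which raises $3/(d(v)+1)$. The guarantee therefore holds for each vertex separately, and so for all $I$ and all weights at once.

\section{An algorithm for MWIS}
\label{sec:MWIS}

\begin{theorem}
\label{thm:main}
There is a randomized polynomial time algorithm for MWIS with recoverable value $\rho=3$.
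\end{theorem}

We call the algorithm KDS (Keep, Discard, Solve). It uses an auxiliary graph $H$, which initially equals $G$.

\begin{enumerate}

\item Repeat the following until $H$ has no vertices.

{\bf Keep.} If $H$ has a vertex of degree at most~2, let $u$ be the first such vertex (in some fixed order) and declare it {\em kept}. If $u$ has two neighbors in $H$ and they are not adjacent, join them by an edge in $H$. Remove $u$ from $H$.

{\bf Discard.} Otherwise, choose a vertex $u$ of $H$ uniformly at random, declare it {\em discarded}, and remove it from $H$.

\item {\bf Solve.} Let $U$ be the set of kept vertices. Return a maximum weight independent set $S$ of $G[U]$.

\end{enumerate}

\begin{lemma}
\label{lem:keep}
Every vertex $v$ of $G$ satisfies $\Pr[v\in U]\ge\min[1,3/(d(v)+1)]$.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of vertices. After its first iteration, step~1 continues as a fresh run on a graph with $n-1$ vertices, to which the inductive hypothesis applies.

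Suppose that the first iteration keeps a vertex $u$. If $u=v$ we are done (this covers $n=1$). Otherwise the degree of $v$ does not increase, because $v$ gains at most one neighbor, and does so only if it loses the neighbor $u$. The claimed bound is non-increasing in the degree, so it follows by induction.

Suppose that the first iteration discards a vertex. Then $d=d(v)\ge3$. With probability $d/n$ a neighbor of $v$ is discarded, and $v$ remains with degree $d-1\ge2$. With probability $(n-d-1)/n$ the vertex $v$ remains with degree $d$. By induction,
\[
\Pr[v\in U]\;\ge\;\frac{d}{n}\cdot\frac{3}{d}+\frac{n-d-1}{n}\cdot\frac{3}{d+1}\;=\;\frac{3}{d+1},
\]
as required.
\end{proof}

\begin{lemma}
\label{lem:solve}
Step~2 can be carried out in polynomial time.
\end{lemma}

\begin{proof}
Give each vertex $v$ a variable $x_v$, whose range is $\{0,1\}$ if $v$ is kept and $\{0\}$ if $v$ is discarded. Let $M=1+w(V)$ and
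\[
F\;=\;\sum_{v\in V}w_vx_v\;-\sum_{\{u,v\}\in E}Mx_ux_v .
\]
If $x$ is the indicator vector of an independent set then $F$ equals its weight, and otherwise $F$ is negative. So our task is to maximize $F$.

Retrace step~1, and whenever a vertex $u$ leaves $H$, eliminate $x_u$ as follows. Let $g_u$ be the sum of the terms of $F$ that involve $x_u$, and replace these terms by the single term $\max_{x_u}g_u$. We claim that every term always involves at most two variables, and that if it involves two then their vertices are adjacent in the current $H$. This is true initially. If it is true before $u$ leaves, the new term involves only variables of neighbors of $u$. For a kept $u$ there are at most two of these, and step~1 has made them adjacent. For a discarded $u$ the maximum just substitutes $x_u=0$; in this case we substitute in each term separately and do not merge the terms, so the claim is again preserved.

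Each term can thus be stored as a table of at most four numbers. The number of terms never grows, and every table entry is a sum of some of the original coefficients, so the computation takes polynomial time. Any maximizer of the new $F$ extends to a maximizer of the old $F$, by choosing $x_u$ in its range to maximize $g_u$. Assigning the variables in the reverse order of their elimination therefore maximizes the original $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~1 has $|V|$ iterations, so by Lemma~\ref{lem:solve} KDS runs in polynomial time. Its output $S$ is independent in $G$. If $I$ is any independent set of $G$ then $I\cap U$ is independent in $G[U]$, and hence $w(S)\ge w(I\cap U)$. Taking expectations and using Lemma~\ref{lem:keep} gives
\[
\mathbb{E}[w(S)]\;\ge\;\sum_{v\in I}w_v\Pr[v\in U]\;\ge\;\sum_{v\in I}w_v\min\Bigl[1,\frac{3}{d(v)+1}\Bigr],
\]
which is the desired bound.
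\end{proof}

Taking unit weights and noting that $3\ge7/3$, we obtain the theorem of Feige and Reichman.

\begin{corollary}
There is a randomized polynomial time algorithm that finds in every graph an independent set of expected size at least $\max_I\sum_{v\in I}\min[1,\frac{7/3}{d(v)+1}]$, where the maximum is over all independent sets $I$.
\end{corollary}

\section{Discussion}

The constant~3 comes from the fact that the neighbors of a vertex of degree at most~2 can be made into a clique, as that vertex is removed, without raising any degree. This fails for a vertex of degree~3, since each of its neighbors may lose one edge and gain two. As observed in~\cite{FR}, an algorithm with $\rho=4$ would solve MIS exactly on 3-regular graphs, which is NP-hard. We do not know whether any value strictly between 3 and~4 is achievable.

Feige and Reichman also asked whether MIS and MWIS differ in their best recoverable values. Theorem~\ref{thm:main} gives the same lower bound for both problems, but does not decide this question.

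\appendix

\section{A negative example}

The complete bipartite graphs that limit the permutation algorithm of~\cite{FR} also show that our analysis of KDS is tight.

\begin{proposition}
For no $\rho>3$ does KDS have recoverable value $\rho$, even for MIS.
\end{proposition}

\begin{proof}
Run KDS on the complete bipartite graph with sides $A$ and $B$, where $|A|=3$ and $|B|=N\ge3$. It discards vertices until one side has only two left. We may generate these choices by following a uniformly random permutation of $A\cup B$. Let $R$ be the number of vertices of $B$ that come after the first vertex of $A$, so that $\mathbb{E}[R]=3N/4$. When one side first drops to two vertices, at most $\max[2,R]$ vertices of $B$ remain. The output lies within one side, so its size is at most $R+3$, and its expected size is at most $3N/4+3$. With $I=B$, recoverable value $\rho$ requires expected size at least $N\min[1,\rho/4]$. For $\rho>3$ this exceeds $3N/4+3$ once $N$ is large.
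\end{proof}

\end{document}
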